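\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lemma}[te]{Lemma}
\newtheorem{fact}[te]{Fact}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[te]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Torsion-generated models of Coxeter groups]{Torsion-generated models of Coxeter groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a Coxeter group with finite, affine or hyperbolic irreducible components. Andr\'e and Paolini showed that a group $G$ which is elementarily equivalent to $W$ and generated by finitely many torsion elements is a Coxeter group. We give a shorter proof. We place $G$ inside an ultrapower of $W$, where it is generated by reflections. This settles direct products and affine components in a few lines. In the hyperbolic case, we show that the vertex groups of a Stallings splitting of $G$ are conjugate in the ultrapower to special subgroups of $W$, and we glue their Coxeter presentations.
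\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{Coxeter system} $(W,S)$ consists of a group $W$ and a finite generating set $S$ of involutions such that $W$ is presented by the relations that record the orders of the products $st$, for $s,t\in S$. The group $W$ is the direct product of its \emph{irreducible components}, one for each component of the Coxeter diagram. An irreducible component is \emph{affine} if it is infinite and virtually abelian, and ``hyperbolic'' always refers to Gromov hyperbolicity.

A finitely generated group with the same first-order theory as a Coxeter group need not be Coxeter: Sela \cite{Sel10} showed that the theory of $\mathbb{Z}/2\mathbb{Z}\ast\mathbb{Z}/2\mathbb{Z}\ast\mathbb{Z}/2\mathbb{Z}$ does not change when a free factor $\mathbb{Z}$ is added. Andr\'e and Paolini \cite{AP} therefore considered \emph{finitely torsion-generated} groups, that is, groups having a finite generating set made of elements of finite order. The purpose of this paper is to give a simpler proof of their main theorem.

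\begin{te}[{\cite[Theorem 1.1]{AP}}]\label{main}
Let $W$ be a Coxeter group each of whose irreducible components is finite, affine or non-elementary hyperbolic. Then every finitely torsion-generated group $G$ elementarily equivalent to $W$ is a Coxeter group.
\end{te}

We embed $G$ in an ultrapower $M$ of $W$ and observe that $G$ is generated by reflections of $M$. The proof then has three parts:
\begin{enumerate}[(A)]
\item each reflection lies in a single direct factor of $M$, so $G$ decomposes in the same way as $W$ (Proposition \ref{product});
\item if $W$ is irreducible affine, some coordinate of the ultrapower embeds $G$ in $W$ as a reflection subgroup (Proposition \ref{affine});
\item if $W$ is hyperbolic, we prove the next statement, which comprises the first two assertions of \cite[Theorem 1.2]{AP}. Here \emph{$\mathrm{AE}$-equivalent} means satisfying the same $\forall\exists$-sentences.
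\end{enumerate}

\begin{te}\label{hyperbolic}
A finitely torsion-generated group that is $\mathrm{AE}$-equivalent to a hyperbolic Coxeter group $W$ is a hyperbolic Coxeter group. For a given $W$, such groups form finitely many isomorphism classes.
\end{te}

In \cite{AP}, the role of (A) and (B) is played by the theory of domains \cite{KMR,MPS}, a theorem of Lasserre and Oger \cite{LO}, and the first-order rigidity of affine Coxeter groups \cite{PS}. None of these is needed here.

For (C) we use, as \cite{AP} does, three general theorems on hyperbolic groups: the JSJ decomposition, the shortening argument, and the preservation of hyperbolicity under $\mathrm{AE}$-equivalence. They are stated in Section \ref{splittings}. We also keep the starting point of \cite{AP}, which is to study Perin's preretractions \cite{Per} after noting that torsion-generation forces graphs of groups to be trees and orbifolds to have genus $0$. Our Proposition \ref{key} is a form of the result on preretractions in \cite[Section 5]{AP}. The argument is simplified in two places.

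First, we prove that a preretraction of a one-ended factor is \emph{onto} a conjugate of that factor, and leave injectivity to the Hopf property. One dimension count (Lemma \ref{count}) then replaces the complexity inequality for orbifolds, the pinched quotients and the folding arguments.

Second, one-ended Coxeter groups have no splitting along which one could twist (Lemma \ref{rigid}), so the one-ended factors of $W$ have conjugates inside $G$. These conjugates turn out to be the one-ended factors of $G$, and a Coxeter presentation of $G$ can then be written down. We do not need to match the factors by going back and forth between $G$ and $W$, nor to prove that any morphism between these two groups is injective. This removes \cite[Sections 6 and 7]{AP} and the lemmas on trees of cylinders used there.

Andr\'e and Paolini conjecture that Theorem \ref{main} holds for all Coxeter groups. We do not settle this conjecture, although (A) recovers their reduction to the irreducible case \cite[Theorem 1.4]{AP}.

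\medskip\noindent
\textbf{Notation:} $\mathrm{ad}(g)$ is the map $x\mapsto gxg^{-1}$. Morphisms $f$ and $f'$ are \emph{conjugate} if $f'=\mathrm{ad}(g)\circ f$ for some $g$ in the target group. Groups act on trees without inversions, and $G_x$ is the stabilizer of $x$ in $G$. We write $\mathcal{Z}$ for the class of virtually cyclic groups with infinite center.

\section{Coxeter groups}

Let $(W,S)$ be a Coxeter system. For $J\subseteq S$, the \emph{special} subgroup $W_J=\langle J\rangle$ has Coxeter generating set $J$, and $W_J\cap S=J$. We call $J$ \emph{spherical} if $W_J$ is finite. The \emph{reflections} are the conjugates of the elements of $S$. The following facts are classical; see \cite{Bou,Dav} where no other source is given.

\begin{fact}\label{facts}\leavevmode
\begin{enumerate}[(1)]
\item $W$ is linear over $\mathbb{R}$. If it is infinite and irreducible, its center is trivial.
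\item Every finite subgroup of $W$ is conjugate into a finite special subgroup.
\item Every double coset $W_JwW_K$ contains an element $d$ such that
\[W_J\cap dW_Kd^{-1}=\langle J\cap dKd^{-1}\rangle\]
(Kilmoyer; see \cite[Chapter 2]{AB}).
\item A subgroup generated by finitely many reflections is a Coxeter group \cite{Deo,Dye}.
\item $W$ splits as a finite tree of groups with finite edge groups, each vertex group being special and either finite or one-ended \cite[Section 8.8]{Dav}.
\item If $W$ is irreducible affine, then $W=\Lambda\rtimes W_0$, where $\Lambda\simeq\mathbb{Z}^d$ and $W_0$ is a finite group acting faithfully and irreducibly on $\Lambda\otimes\mathbb{R}$.
\end{enumerate}
\end{fact}

The next lemma is a special case of the work of Mihalik and Tschantz \cite{MT}.

\begin{lemma}\label{rigid}
A one-ended Coxeter group has no non-trivial splitting over $\mathcal{Z}$.
\end{lemma}

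\begin{proof}
Let $W$ act on a tree with edge stabilizers in $\mathcal{Z}$ and no global fixed vertex. By Helly's property, some edge $e$ separates the fixed subtrees of two elements of $S$. Write $S=S_-\sqcup S_0\sqcup S_+$, where $S_0$ consists of the generators fixing $e$, and the others are sorted according to the side of $e$ on which their fixed subtree lies. If $s\in S_-$ and $t\in S_+$, then $\langle s,t\rangle$ fixes no vertex, so $st$ has infinite order. Hence $W$ is the non-trivial amalgam of $W_{S_-\cup S_0}$ and $W_{S_0\cup S_+}$ over $W_{S_0}$. The torsion elements of a group in $\mathcal{Z}$ form a finite subgroup, so $W_{S_0}$ is finite and $W$ is not one-ended.
\end{proof}

\section{Hyperbolic orbifolds}\label{orbifolds}

The fundamental group of a hyperbolic orbifold of genus $0$ without mirrors is
\[\Gamma=\langle q_1,\ldots,q_p\mid q_1^{m_1}=\cdots=q_p^{m_p}=q_1\cdots q_p=1\rangle,\qquad \sum_i(1-1/m_i)>2,\]
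where $2\leq m_i\leq\infty$ and the value $\infty$ corresponds to a boundary component. In particular $p\geq 3$. We realize $\Gamma$ as a lattice in $\mathrm{PSL}_2(\mathbb{R})$, each $q_i$ being a rotation or a parabolic. The conjugates of the groups $\langle q_i\rangle$ are the \emph{peripheral subgroups}, and their elements are called \emph{peripheral}. Each peripheral subgroup is the full stabilizer of a point of $\mathbb{H}^2\cup\partial\mathbb{H}^2$, and this is the only fixed point of its non-trivial elements. Thus peripheral subgroups are self-normalizing, and distinct ones intersect trivially. They form $p$ conjugacy classes.

Like any finitely generated Fuchsian group (see \cite[Chapter 10]{Bea}), a non-cyclic finitely generated subgroup $H\leq\Gamma$ has a presentation with generators $a_1,b_1,\ldots,a_g,b_g$, $y_1,\ldots,y_n$, $z_1,\ldots,z_t$ and relations
\[y_j^{n_j}=1\quad(\text{for } n_j<\infty),\qquad \prod_i[a_i,b_i]\prod_j y_j\prod_l z_l=1.\]
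Here $n_j$ is the order of $y_j$, and the groups $\langle y_j\rangle$ represent the $H$-conjugacy classes of non-trivial intersections of $H$ with peripheral subgroups. If $t=0$, then $H$ has finite covolume, equal to $2\pi\big(2g-2+\sum_j(1-1/n_j)\big)$.

The following lemma is all we need about orbifolds. Its proof is a count of cocycles in the manner of Weil \cite{Wei} and Scott \cite{Sco}.

\begin{lemma}\label{count}
Let $k\geq 2$, and let $x_1,\ldots,x_k\in\Gamma$ be such that $\langle x_1\rangle,\ldots,\langle x_k\rangle$ are pairwise non-conjugate peripheral subgroups.
\begin{enumerate}[(1)]
\item If $x=x_1\cdots x_k$ is peripheral, then $k\geq p-1$.
\item If $k=p$ and $x_1\cdots x_p=1$, then $x_1,\ldots,x_p$ generate $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=\mathfrak{sl}_2(\mathbb{R})$ with the adjoint action. For a peripheral element $y\neq1$, the space $(y-1)V$ is the plane orthogonal, for the Killing form, to the line fixed by $y$. Distinct peripheral subgroups give distinct planes. For $H\leq\Gamma$, let $\mathcal{C}(H)$ be the space of cocycles $c:H\to V$ such that $c(y)\in(y-1)V$ for every peripheral $y\in H$. This condition says that $y$ has a fixed point in the affine action defined by $c$, so it passes to powers and conjugates of $y$.

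\smallskip\noindent
Assume that $x$ is peripheral. The group $H=\langle x_1,\ldots,x_k\rangle$ is not cyclic; present it as above. To define an element of $\mathcal{C}(H)$, we may choose $c(a_i),c(b_i),c(z_l)$ in $V$ and $c(y_j)$ in $(y_j-1)V$. The relations $y_j^{n_j}=1$ are then respected, and the long relation imposes at most three linear conditions. So
\[\dim\mathcal{C}(H)\geq 6g+2n+3t-3.\]
In the same way, $\dim\mathcal{C}(\Gamma)\geq 2p-3$.

\smallskip\noindent
On the other hand, $c\in\mathcal{C}(H)$ is determined by the vectors $v_i=c(x_i)$, which range in the space $\bigoplus_i(x_i-1)V$ of dimension $2k$. On this space, the linear map
\[(v_1,\ldots,v_k)\longmapsto v_1+x_1v_2+\cdots+x_1\cdots x_{k-1}v_k\]
is onto $V$, since its image contains the distinct planes $(x_1-1)V$ and $(x_1x_2x_1^{-1}-1)V$. For $c\in\mathcal{C}(H)$ its value is $c(x)$, which lies in the proper subspace $(x-1)V$. So $\dim\mathcal{C}(H)\leq 2k-1$. Since $n\geq k$, the two bounds give
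\begin{equation}\label{signature}
g=t=0\qquad\text{and}\qquad n\leq k+1.
\end{equation}

\smallskip\noindent
In particular $H$ has finite index, so it contains a finite index normal subgroup $N$ of $\Gamma$. A cocycle on $\Gamma$ that vanishes on $N$ takes $N$-invariant values, and a lattice fixes no non-zero vector of $V$. Hence the restriction $\mathcal{C}(\Gamma)\to\mathcal{C}(H)$ is injective, and $2p-3\leq 2k-1$. This proves (1).

\smallskip\noindent
For (2), apply \eqref{signature} to $x_1,\ldots,x_{p-1}$, whose product is $x_p^{-1}$. The group $H$ they generate contains $x_p$, so $n=p$ and the $n_j$ are the $m_i$ in some order. Thus $H$ and $\Gamma$ have the same covolume, and $H=\Gamma$.
\end{proof}

\section{Splittings of groups}\label{splittings}

\subsection{Stallings decompositions}\label{stallings}

By the theorems of Stallings and Dunwoody \cite{Dun}, a hyperbolic group $G$ has a \emph{Stallings splitting}: a finite graph of groups with finite edge groups and finite or one-ended vertex groups. The conjugates of the one-ended vertex groups are the \emph{one-ended factors} of $G$, and they are hyperbolic. In the Bass--Serre tree, every finite or one-ended subgroup of $G$ fixes a vertex. An infinite subgroup of a one-ended factor $A$ fixes only one vertex, so its commensurator in $G$ is contained in $A$.

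If $G$ is torsion-generated, it does not map onto $\mathbb{Z}$, so the graph underlying any splitting of $G$ is a tree. After collapsing edges, a Stallings splitting is then \emph{reduced}: each edge group is a proper subgroup of both adjacent vertex groups. In that case each vertex group fixes only one vertex, so it is not properly contained in any finite or one-ended subgroup.

Recall also that the commensurator of an infinite virtually cyclic subgroup $Z$ of $G$ is the unique maximal virtually cyclic subgroup containing $Z$. By comparing indices in it, one sees that $Z$ is not conjugate to a proper subgroup of itself.

\subsection{The JSJ decomposition and related morphisms}

A group $Q$ is \emph{finite-by-orbifold} if it has a finite normal subgroup $F$, the \emph{fiber}, such that $Q/F$ is the fundamental group of a compact hyperbolic $2$-orbifold without mirrors. The preimages in $Q$ of the boundary subgroups and of the cone point subgroups are the \emph{extended boundary} and \emph{extended conical} subgroups.

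\begin{te}[{\cite{Sel97,Bow,GL}; see \cite[Section 2]{And}}]\label{JSJ}
A one-ended hyperbolic group $A$ acts cocompactly on its $\mathcal{Z}$-JSJ tree $T_A$, which may be a point. Some vertices of $T_A$ are called QH, and the following hold.
\begin{enumerate}[(1)]
\item Edge stabilizers are infinite virtually cyclic. Each edge has one endpoint whose stabilizer is a maximal virtually cyclic subgroup of $A$, and one whose stabilizer is not virtually cyclic.
\item The stabilizer of a QH vertex is finite-by-orbifold, and its extended boundary subgroups are exactly the stabilizers of the incident edges.
\end{enumerate}
\end{te}

\begin{de}[{after \cite{Per,And}}]
Two morphisms from $A$ to a group $H$ are \emph{related} if their restrictions to each finite subgroup of $A$, and to each non-QH vertex stabilizer of $T_A$, are conjugate.
\end{de}

Since $A$ is finitely presented, morphisms $A\to H$ are the solutions in $H$ of a finite system of equations. The subgroups in the definition are finitely generated and form finitely many conjugacy classes. So being related is an equivalence relation, defined by an existential formula that does not depend on $H$.

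Precomposing a morphism with a modular automorphism of $A$ yields a related morphism. We can therefore state the shortening argument of Rips and Sela, extended to groups with torsion by Weidmann and Reinfeldt, as follows.

\begin{te}[{\cite{RS,Sel09,WR}; see \cite[Section 2]{And}}]\label{shortening}
Let $A$ and $H$ be hyperbolic groups, with $A$ one-ended. There are a finite set $\Phi\subseteq A\setminus\{1\}$ and embeddings $h_1,\ldots,h_r:A\to H$, with $r\geq0$, such that every morphism $A\to H$ is related to some $h_i$ or to a morphism that kills an element of $\Phi$. If $A$ has no non-trivial splitting over $\mathcal{Z}$, this holds with ``conjugate'' in place of ``related''.
\end{te}

\begin{te}[Andr\'e \cite{And}]\label{andre}
A finitely generated group that is $\mathrm{AE}$-equivalent to a hyperbolic group is hyperbolic.
\end{te}

\section{A key proposition}

In this section $G$ is a torsion-generated hyperbolic group and $A$ is a one-ended factor of $G$. Finite subgroups of $A$ fix vertices of $T_A$, so we can refine a Stallings splitting of $G$ by inserting $T_A/A$ at the vertex carrying $A$. Call the resulting splitting $\Delta$. Its underlying graph is a tree. Hence so is $T_A/A$, and $A$ is generated by the vertex stabilizers of $T_A$.

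\begin{lemma}\label{QH}
Let $Q$ be the stabilizer of a QH vertex of $T_A$. Let $\psi:Q\to G$ be a morphism whose restriction to each extended boundary or conical subgroup is conjugate to the inclusion. Then $\psi(Q)=gQg^{-1}$ for some $g\in G$. Given an extended boundary subgroup $Z$, one can choose $g$ so that also $\psi(Z)=gZg^{-1}$.
\end{lemma}

\begin{proof}
\emph{Step 1: $G$ is a star of groups with center $Q$.} Let $F$ be the fiber of $Q$. Let $\widehat\Sigma$ be the closed surface obtained from the orbifold by forgetting the cone points and capping off the boundary. The natural epimorphism $Q\to\pi_1(\widehat\Sigma)$ kills the finite subgroups and the extended boundary subgroups, hence all the edge groups of $\Delta$ at $Q$. So it extends to $G$, trivially on the other vertex groups. The extension kills every torsion element, so $\widehat\Sigma$ is a sphere. Thus $Q/F$ is a group $\Gamma$ as in Section \ref{orbifolds}. Let $Z_i\leq Q$ be the preimage of $\langle q_i\rangle$.

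\smallskip\noindent
After conjugating the branches of $\Delta$ at $Q$ by elements of $Q$, each branch is attached along a subgroup of one of the $Z_i$. Choose such an index $i$ for each branch, and let $A_i$ be generated by $Z_i$ and the branches with index $i$. Then $G$ splits as a star with center $Q$, edge groups $Z_1,\ldots,Z_p$ and outer vertex groups $A_1,\ldots,A_p$ (possibly $A_i=Z_i$).

\smallskip\noindent
Let $T$ be the Bass--Serre tree of this star. Its edges and outer vertices have a \emph{type} in $\{1,\ldots,p\}$. A central vertex $u$ has a fiber $F_u\leq G_u$, and $G_u/F_u\simeq\Gamma$. The stabilizers of two distinct edges at $u$ intersect in $F_u$. The group $\Gamma=Q/F$ acts through $\psi$ on the non-empty subtree $T'$ fixed by $\psi(F)$, and each $q_i$ fixes a vertex of $T'$.

\smallskip\noindent
\emph{Step 2: common fixed vertices.} Let $I\subseteq\{1,\ldots,p\}$ have at least two elements. For $i\in I$, let $c_i\in\Gamma$ be a conjugate of $q_i$, and let $C_i\leq Q$ be the preimage of $\langle c_i\rangle$. Suppose that all the $c_i$ fix a vertex $u$ of $T'$. We claim that $u$ is central, that $\psi(C_i)$ is the stabilizer of an edge of type $i$ at $u$, and that $\psi(F)=F_u$.

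\smallskip\noindent
Indeed, $\psi(C_i)$ is a conjugate of $Z_i$, so it fixes an outer vertex $w_i$ of type $i$. It has more than $|F|$ elements, so it cannot fix two edges at a central vertex. Therefore $u$ is equal or adjacent to $w_i$. As this holds for two different types, $u$ is central. The stabilizer of $[u,w_i]$ is a conjugate of $Z_i$ containing $\psi(C_i)$, so it equals $\psi(C_i)$ by Subsection \ref{stallings}. Finally $\psi(F)$ fixes two edges at $u$ and has order $|F|$, so it equals $F_u$.

\smallskip\noindent
Consequently $\psi$ induces a morphism $\langle c_i:i\in I\rangle\to G_u/F_u\simeq\Gamma$, which sends the $c_i$ to generators $x_i$ of pairwise non-conjugate peripheral subgroups.

\smallskip\noindent
\emph{Step 3: $\Gamma$ fixes a vertex of $T'$.} Let $\Sigma$ be a sphere with $p$ holes, and map $\pi_1(\Sigma)$ onto $\Gamma$ by sending the boundary loops to the $q_i$. There is a finite family of disjoint simple closed curves in the interior of $\Sigma$ such that the fundamental group of each complementary piece fixes a vertex of $T'$. This is the usual construction (see \cite{MS}): take an equivariant map from the universal cover of $\Sigma$ to $T'$ that sends each boundary line to a vertex and is transverse to the midpoints of the edges, and pull back the midpoints. Choose such a family with as few curves as possible, and suppose that it is non-empty.

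\smallskip\noindent
Since $\Sigma$ is planar, the graph dual to the family is a tree. Let $P$ be a piece corresponding to a leaf, separated from the next piece $P'$ by the curve $\gamma$. Take a base point on $\gamma$. The groups $\pi_1(P)$ and $\pi_1(P')$ have no common fixed vertex, for otherwise $\gamma$ could be deleted. So $\pi_1(P)\neq\langle\gamma\rangle$, which means that $P$ contains $k\geq 2$ of the holes. The same is true of a second leaf, so $k\leq p-2$.

\smallskip\noindent
Now $\pi_1(P)$ is generated by $k$ loops $c_i$ around these holes, with product $\gamma$, and it fixes a vertex $u$. Apply Step 2. The loop $\gamma$ fixes $u$ and also a different vertex fixed by $\pi_1(P')$, so it fixes an edge at $u$. Hence the product of the $x_i$ is peripheral. Lemma \ref{count}(1) gives $k\geq p-1$, a contradiction.

\smallskip\noindent
So the family is empty and $\Gamma$ fixes a vertex $u$. By Step 2 applied to $q_1,\ldots,q_p$, and by Lemma \ref{count}(2), $u$ is central and $\psi(Q)=G_u$. If $Z$ is an extended boundary subgroup of type $i$, then $Z$ and $\psi(Z)$ are the stabilizers of two edges of type $i$, whose central endpoints have stabilizers $Q$ and $G_u$. Any $g$ taking the first edge to the second is as required.
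\end{proof}

\begin{prop}\label{key}
If $\psi:A\to G$ is related to the inclusion, then $\psi(A)$ is a conjugate of $A$.
\end{prop}

\begin{proof}
Lemma \ref{QH} applies to every QH vertex of $T_A$, because extended conical subgroups are finite and extended boundary subgroups lie in virtually cyclic vertex stabilizers. If $T_A$ is a point there is nothing more to prove, so assume that it is not.

\smallskip\noindent
By Subsection \ref{stallings}, the virtually cyclic vertex stabilizers of $T_A$ are maximal virtually cyclic in $G$, hence self-normalizing in $G$. Any other vertex stabilizer has its normalizer inside $A$ and fixes only one vertex of $T_A$, so it is self-normalizing in $G$ too.

\smallskip\noindent
Let $e=[x,y]$ be an edge of $T_A$, with $A_y$ virtually cyclic. By Lemma \ref{QH} if $x$ is QH, and by hypothesis otherwise, there is $g_e\in G$ such that $\psi(A_x)=g_eA_xg_e^{-1}$ and $\psi(A_e)=g_eA_eg_e^{-1}$. The group $\psi(A_y)$ is a conjugate of $A_y$, so it is the maximal virtually cyclic subgroup containing $\psi(A_e)$. Hence $\psi(A_y)=g_eA_yg_e^{-1}$ as well.

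\smallskip\noindent
If two edges $e,e'$ share a vertex $z$, then $g_e^{-1}g_{e'}$ normalizes $A_z$, so
\[g_{e'}\in g_eA_z=\psi(A_z)g_e.\]
Replacing $\psi$ by a conjugate, we may assume that $g_e=1$ for one edge $e$. By induction on the distance to this edge, every $g_{e'}$ lies in $A\cap\psi(A)$. Therefore $\psi(A_z)\leq A$ and $A_z\leq\psi(A)$ for every vertex $z$. These stabilizers generate $A$, so $\psi(A)=A$.
\end{proof}

\section{Torsion-generated models of hyperbolic Coxeter groups are Coxeter}

\subsection{Working in an ultrapower}\label{ultra}

In this subsection $(W,S)$ is an arbitrary Coxeter system, and $G$ is a finitely torsion-generated group that is $\mathrm{AE}$-equivalent to $W$. Let $M$ be an ultrapower of $W$ by a non-principal ultrafilter on $\mathbb{N}$. It is an $\aleph_1$-saturated elementary extension of $W$. The conjugates in $M$ of the elements of $S$ are the \emph{reflections} of $M$.

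The universal formulas satisfied by a generating tuple of $G$ are finitely satisfiable in $W$, so they are realized in $M$. We can thus regard $G$ as an \emph{existentially closed} subgroup of $M$: an existential formula with parameters in $G$ that holds in $M$ also holds in $G$. When $G$ is elementarily equivalent to $W$, we realize the complete type instead, so that $G$ is an elementary subgroup of $M$. Note that $M$ is linear over an ultrapower of $\mathbb{R}$. By Malcev's theorem, its finitely generated subgroups are Hopfian.

\begin{lemma}\label{classes}\leavevmode
\begin{enumerate}[(1)]
\item Let $B$ be a special subgroup of $W$. Suppose that $B$ is finite, or that $W$ is hyperbolic and $B$ is a one-ended factor. Then $mBm^{-1}\leq G$ for some $m\in M$.
\item Each finite subgroup of $G$ lies in a subgroup of $G$ of the form $mW_Jm^{-1}$, with $m\in M$ and $J$ spherical. In particular, $G$ is generated by finitely many reflections of $M$.
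\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is a finite set $\Phi\subseteq B\setminus\{1\}$ such that the morphisms $B\to W$ killing no element of $\Phi$ form a finite number $N$ of conjugacy classes. This follows from Fact \ref{facts}(2) if $B$ is finite, and from Lemma \ref{rigid} and Theorem \ref{shortening} otherwise. For each $n$, the existence of at least $n$ such classes is an $\exists\forall$-sentence. So there are also exactly $N$ classes in $G$, and exactly $N$ in $M$. The classes in $G$ remain distinct in $M$, because $G$ is existentially closed. Hence one of them becomes the class of the inclusion $B\to M$.

\smallskip\noindent
(2) Let $K\leq G$ be finite. For subgroups of order $|K|$, Fact \ref{facts}(2) is a first-order statement, so $K$ is conjugate in $M$ into a finite $W_J$. By (1) some conjugate $mW_Jm^{-1}$ lies in $G$. Then $K$ is conjugate into $mW_Jm^{-1}$ by an element of $M$, and therefore by an element of $G$.
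\end{proof}

\subsection{The vertex groups}

Suppose now that $W$ is hyperbolic. Then $G$ is hyperbolic by Theorem \ref{andre}. Fix a reduced Stallings splitting of $G$.

\begin{prop}\label{vertex}
Every vertex group $A$ of this splitting is conjugate in $M$ to a special subgroup of $W$.
\end{prop}

\begin{proof}
Since $A$ is not properly contained in a finite or one-ended subgroup of $G$, it is enough to find a finite or one-ended special subgroup $B$ and $m\in M$ with $A\leq mBm^{-1}\leq G$. If $A$ is finite, this is Lemma \ref{classes}(2).

\smallskip\noindent
Suppose that $A$ is one-ended, and let $\iota:A\to G$ be the inclusion. Let $\Phi$ and $h_1,\ldots,h_r$ be given by Theorem \ref{shortening} for morphisms $A\to W$. The conclusion of that theorem is a first-order statement with parameters in $W$, so it also holds for morphisms $A\to M$.

\smallskip\noindent
Assume that $\iota$ is related in $M$ to a morphism that kills an element of $\Phi$. This is an existential statement with parameters in $G$. So $\iota$ is related in $G$ to a non-injective morphism $A\to G$. By Proposition \ref{key} the image of this morphism is isomorphic to $A$, contradicting the Hopf property.

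\smallskip\noindent
Hence $\iota$ is related in $M$ to an embedding $h:A\to W$. The group $h(A)$ is one-ended. By Fact \ref{facts}(5), after conjugating $h$, it lies in a special one-ended factor $B$ of $W$. By Lemma \ref{classes}(1) there is $m\in M$ with $mBm^{-1}\leq G$. The morphism $\mathrm{ad}(m)\circ h:A\to G$ is related to $\iota$ in $M$, hence in $G$. By Proposition \ref{key}, its image is $gAg^{-1}$ for some $g\in G$. Thus $A\leq(g^{-1}m)B(g^{-1}m)^{-1}\leq G$.
\end{proof}

\subsection{Gluing Coxeter presentations}

Say that a Coxeter generating set $X$ of a subgroup of $M$ is \emph{admissible} if every spherical subset of $X$ is conjugate in $M$ to a subset of $S$. Conjugates of subsets of $S$ are admissible, as are conjugates of admissible sets.

\begin{lemma}\label{glue}
Let $H_1,H_2\leq M$ have admissible Coxeter generating sets $X_1,X_2$. Suppose that $C=H_1\cap H_2$ is finite and that $H=\langle H_1,H_2\rangle$ is the amalgam $H_1\ast_CH_2$. Then, after each $X_i$ is conjugated by a suitable element of $H_i$, the union $X_1\cup X_2$ is an admissible Coxeter generating set of $H$.
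\end{lemma}

\begin{proof}
By Fact \ref{facts}(2) in $H_i$, we may assume that $C\leq\langle Y_i\rangle$ for a spherical subset $Y_i\subseteq X_i$. Then $C=\langle Y_1\rangle\cap\langle Y_2\rangle$. Write $Y_1=aJa^{-1}$ and $Y_2=bKb^{-1}$, with $a,b\in M$ and $J,K\subseteq S$.

\smallskip\noindent
As $W_J$ and $W_K$ are finite, Fact \ref{facts}(3) for $J$ and $K$ is a first-order statement, so it holds for every $w\in M$. For $w=a^{-1}b$, it gives $u\in W_J$ and $u'\in W_K$ such that $d=u^{-1}a^{-1}bu'$ satisfies $W_J\cap dW_Kd^{-1}=\langle J\cap dKd^{-1}\rangle$. Conjugating by $au$, we get
\[C=\big\langle (au)J(au)^{-1}\cap(bu')K(bu')^{-1}\big\rangle.\]
So, after conjugating $X_1$ by $aua^{-1}\in\langle Y_1\rangle$ and $X_2$ by $bu'b^{-1}\in\langle Y_2\rangle$, the group $C$ is generated by a common subset $Y$ of $X_1$ and $X_2$. Moreover $X_1\cap X_2\subseteq X_1\cap\langle Y\rangle=Y$.

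\smallskip\noindent
The amalgam $H$ is therefore presented by the union of the Coxeter presentations on $X_1$ and $X_2$. This is a Coxeter presentation in which $x_1x_2$ has infinite order whenever $x_1\in X_1\setminus Y$ and $x_2\in X_2\setminus Y$. Each spherical subset of $X_1\cup X_2$ thus lies in $X_1$ or in $X_2$, so $X_1\cup X_2$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyperbolic}]
We have seen that $G$ is hyperbolic, and that it is a finite tree of groups with finite edge groups. By Proposition \ref{vertex}, each vertex group has an admissible Coxeter generating set $mIm^{-1}$ with $I\subseteq S$. Adding the vertices one at a time and applying Lemma \ref{glue}, we obtain an admissible Coxeter generating set $X$ of $G$.

\smallskip\noindent
If the same $I$ occurred at two vertices, the corresponding generating tuples would be conjugate in $M$, hence in $G$. This is impossible, since each vertex group fixes only one vertex of the Bass--Serre tree. So $|X|\leq|S|\,2^{|S|}$. By admissibility, the finite labels of $X$ are labels of $S$. This leaves finitely many possibilities for $G$.
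\end{proof}

\section{Affine groups and direct products}

In this section $G$ is finitely torsion-generated and elementarily equivalent to $W$. As in Subsection \ref{ultra}, we view it as an elementary subgroup of $M$, generated by finitely many reflections.

\begin{prop}\label{affine}
If $W$ is irreducible affine, then $G$ is a Coxeter group.
\end{prop}

\begin{proof}
Write $W=\Lambda\rtimes W_0$ as in Fact \ref{facts}(6). The projection $W\to W_0$ extends to $\pi:M\to W_0$. The subgroup $\Lambda\simeq\mathbb{Z}^d$ is definable, as the set of elements commuting with all $|W_0|$-th powers. The same formula defines $\ker\pi$ in $M$, and $N=G\cap\ker\pi$ in $G$. So $[G:N]=|W_0|$, that is, $\pi(G)=W_0$. The group $N$ is finitely generated, torsion-free abelian, and satisfies $[N:2N]=2^d$. Hence $N\simeq\mathbb{Z}^d$ and $G$ is finitely presented.

\smallskip\noindent
Represent the reflections generating $G$ by sequences of reflections of $W$. For almost all $n$, the $n$-th terms define a morphism $f:G\to W$ that satisfies $\pi\circ f=\pi$ and does not kill a chosen non-trivial element of $N$. Then $f(N)$ is a non-trivial $W_0$-invariant subgroup of $\Lambda$, so it has rank $d$ by irreducibility. Thus $f$ is injective on $N$. Since $\ker f\leq N$, it is injective on $G$. Its image is generated by reflections, so Fact \ref{facts}(4) applies.
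\end{proof}

\begin{prop}\label{product}
Let $W$ be any Coxeter group, with irreducible components $W_1,\ldots,W_n$. Then $G=G_1\times\cdots\times G_n$, where each $G_i$ is finitely torsion-generated and elementarily equivalent to $W_i$.
\end{prop}

\begin{proof}
We have $M=M_1\times\cdots\times M_n$, where $M_i$ is the ultrapower of $W_i$, and every reflection lies in some $M_i$. As $G$ is generated by reflections, it is the direct product of the groups $G_i=G\cap M_i$. Each $G_i$ is a quotient of $G$, so it is finitely torsion-generated.

\smallskip\noindent
If $W_i$ is finite, then $M_i=W_i$ is normal in $M$, and $G_i=W_i$ by Lemma \ref{classes}(1). Suppose that $W_i$ is infinite, so that its center is trivial. By \L o\'s's theorem, $C=\prod_{j\neq i}M_j$ is the set of elements of $M$ that commute with all the conjugates of all the $s\in S\cap W_i$. By Lemma \ref{classes}(1), each such $s$ has a conjugate in $G$, so $C$ is definable with parameters in $G$. Since $G$ is an elementary subgroup of $M$, the quotient $G/(G\cap C)\simeq G_i$ is elementarily equivalent to $M/C\simeq M_i$, and hence to $W_i$.
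\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Decompose $G$ as in Proposition \ref{product}. The factor $G_i$ is isomorphic to $W_i$ if $W_i$ is finite. It is a Coxeter group by Proposition \ref{affine} if $W_i$ is affine, and by Theorem \ref{hyperbolic} if $W_i$ is hyperbolic. A direct product of Coxeter groups is a Coxeter group.
\end{proof}

\end{document}
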